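\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fr}{\mathbf{Fr}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\Out}{\mathbf{Out}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\CC}{\mathbf C}
\newcommand{\D}{\mathbf D}
\newcommand{\E}{\mathbf E}
\newcommand{\X}{\mathbf X}
\newcommand{\ch}{\mathbf{Ch}_{\Q}}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathbf e}
\newcommand{\ab}{\mathfrak a}
\newcommand{\Fout}{\mathcal F^{\mathrm{out}}}
\newcommand{\red}{\mathrm{red}}
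\DeclareMathOperator{\fun}{Fun}
\DeclareMathOperator{\poly}{Poly}
\DeclareMathOperator{\exc}{Exc}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\sur}{Sur}
\DeclareMathOperator{\ce}{cr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator*{\colim}{colim}

\title[Polynomial functors to an exact $\infty$-category]{Polynomial functors from free groups and graphs to an exact $\infty$-category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arone proved that polynomial functors from finitely generated free groups to a cocomplete stable $\infty$-category are equivalent to excisive functors on pointed spaces. We remove stability, cocompleteness and the basepoint from this theorem. The target may be any Barr-exact $\infty$-category, such as spaces, an $\infty$-topos, simplicial groups or $E_\infty$-rings. The excisive functors that occur are exactly those taking $\pi_1$-surjections of connected complexes to effective epimorphisms.

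The unbased case leads to a classification of polynomial outer functors with values in a presentable stable $\infty$-category. We use it to calculate all rational Ext groups between tensor powers of abelianization in the category of outer functors. This gives a negative answer to a comparison question recorded by Hainaut.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Write $\fr$ for the category of finitely generated free groups and $\mathbf S_*$ for the $\infty$-category of pointed spaces. The main theorem of Arone's paper \cite[Theorem 1]{Arone} says that if $\D$ is a stable $\infty$-category with small colimits, then the classifying space functor induces an equivalence
\begin{equation}\label{eq:arone}
\exc_n(\mathbf S_*,\D)\xrightarrow{\ \simeq\ }\poly_n(\fr,\D)
\end{equation}
from finitary $n$-excisive functors to polynomial functors of degree at most $n$.

This leaves out two natural situations. Polynomial functors need not have an additive target: the nilpotent quotients of a free group are basic examples. Also, functors on which inner automorphisms act trivially are naturally defined on graphs without a basepoint, and their homological algebra is not that of $\fr$. We prove a theorem that contains \eqref{eq:arone} and applies in both situations. A reader who is mainly interested in Ext groups can take Theorem~\ref{main} for granted and go from the introduction to Part~\ref{part:calc}.

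Our targets are the \emph{exact} $\infty$-categories of Stefanich \cite{Stefanich}. These have finite limits, their \v Cech nerves have realizations that are stable under base change, and their groupoid objects are effective. Examples include all $\infty$-topoi, pointed spaces, simplicial groups, connective spectra and all stable $\infty$-categories. We call an effective epimorphism a \emph{cover}. A cover of spaces is a map that is onto on $\pi_0$.

For the source, fix a finite complex $A$, possibly empty. Let $\CC_A$ be the $\infty$-category of finite complexes under $A$. A \emph{graph} is a connected object of $\CC_A$ obtained from $A$ by attaching cells of dimensions $0$ and $1$. Graphs span a full subcategory $\Gr_A$, and $\pi_1$ gives an equivalence $\Gr_*\simeq\fr$. The \emph{gap map} of a cubical diagram is the map from its initial vertex to the limit of the rest.

\begin{defn}\label{def:main}
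Let $\D$ be exact.
\begin{enumerate}
\item A functor $F\colon\Gr_A\to\D$ is \emph{polynomial of degree $\le n$} if, for each graph $X$ and each $k\ge1$, the gap map of the $k$-cube of collapse maps
\[
\{1,\dots,k\}\supset U\longmapsto F\Big(X\vee\bigvee_{i\notin U}S^1\Big)
\]
is a cover, and is an equivalence when $k>n$.
\item A functor $F\colon\CC_A\to\D$ is \emph{$n$-excisive} if it takes strongly cocartesian $(n+1)$-cubes to cartesian cubes. It is \emph{connective} if it takes every $\pi_1$-surjective map of connected complexes to a cover.
\end{enumerate}
The polynomial functors form a full subcategory $\poly_n(\Gr_A,\D)$ of the functor category. The connective $n$-excisive functors form a full subcategory $\exc_n^{\mathrm{cn}}(\CC_A,\D)$.
\end{defn}

\begin{mainthm}\label{main}
For every exact $\infty$-category $\D$, every finite complex $A$ and every $n\ge0$, restriction to graphs is an equivalence
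\[
\exc_n^{\mathrm{cn}}(\CC_A,\D)\xrightarrow{\ \simeq\ }\poly_n(\Gr_A,\D).
\]
\end{mainthm}

The following special cases are justified in Section~\ref{sec:main}.
\begin{itemize}
\item In a stable $\infty$-category every map is a cover, so both conditions about covers disappear. For $A=*$ we recover \eqref{eq:arone}. On finite complexes it holds with no cocompleteness assumption.
\item Every map is also a cover in the $\infty$-category of algebras over an operad in spectra or chain complexes. For these unstable targets, \emph{all} $n$-excisive functors correspond to polynomial functors.
\item Reduced polynomial functors $\fr\to\mathbf S_*$ of degree $\le n$ are equivalent to reduced $n$-excisive functors whose $k$-th derivative is $(-k)$-connective for every $k$. For $n=1$ this is a form of Segal's description of connective spectra \cite{Segal}.
\end{itemize}

\begin{rem}
Neither condition about covers can be omitted. The linear functor $X\mapsto\Omega^\infty(\Sigma^{-2}H\Z\wedge X)$ is nontrivial, yet it is contractible on pointed graphs. The functor $G\mapsto G_{\mathrm{ab}}\vee G_{\mathrm{ab}}$ from $\fr$ to sets makes the cubes of Definition~\ref{def:main} cartesian for $k\ge3$, but its gap map for $k=2$ and $X=*$ is not onto. So it is not the restriction of a connective excisive functor.
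\end{rem}

\begin{rem}
For functors that are already defined on spaces and commute with realization, vanishing of cross-effects is known to imply excision in several cases. Mauer-Oats \cite{MO} treats functors from pointed spaces to connected spaces or to grouplike $H$-spaces. Bauer, Johnson and McCarthy \cite[Proposition 4.11]{BJM} treat spectrum-valued functors in an unbased setting. Together with \cite{Arone} and the stable results of \cite[Section 2]{BGMN}, these are the closest precedents for Section~\ref{sec:extend}. The passage from connected complexes to all complexes is Arone's \cite[Section 7]{Arone}; see also \cite[Theorem 3.36]{BM}. To our knowledge, the equivalence for unstable targets, the description of the excisive functors that occur, and the equivalence for unbased graphs are new.
\end{rem}

\subsubsection*{Idea of the proof}
A complex $X\cup e^{d+1}$ is the realization of a bar construction $X_\bullet$ with $X_m=X\vee\bigvee_mS^d$. After a change of basis, each horn of $X_\bullet$ becomes a cube of collapse maps. So Definition~\ref{def:main}(1) is a horn filling condition, with unique fillers above dimension $n$. This condition lets us commute realizations with finite limits, which is where stability was needed before. It also keeps the realizations inside $\D$. In the other direction, the boundaries of $X_\bullet$ are strongly cocartesian cubes. A connectivity estimate shows that a connective excisive functor turns $X_\bullet$ into a coskeletal hypercover, and so the functor can be recovered from graphs.

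\subsection{Applications to outer functors}
Put $\Gr=\Gr_\emptyset$. Its homotopy category $\Out$ consists of finitely generated free groups and conjugacy classes of homomorphisms. Functors on $\Out$ are the \emph{outer functors} of Powell and Vespa \cite{PV}. Such a functor is called polynomial if its restriction to $\fr$ is.

Let $\Fin^{\le n}$ be the category of sets with at most $n$ elements, the empty set included. Let $M$ be the topological monoid of self-maps of $S^1$ of nonzero degree, and let $N=\pi_0M=(\Z\setminus0,\times)$. We write $BM$ and $BN$ for the corresponding one-object $\infty$-categories. The superscript $\red$ denotes functors that vanish on the point. Since $\Out$ has a zero object, a functor from $\Out$ to a stable $\infty$-category is the sum of a constant functor and a reduced one.

\begin{mainthm}\label{outer}
Let $\D$ be presentable and stable, and let $n\ge1$. There are equivalences
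\begin{align*}
\poly_n(\Gr,\D)&\simeq\fun(\Fin^{\le n},\D),\\
\poly_n^{\red}(\Out,\D)&\simeq\fun^{\red}(\Fin^{\le n},\D)\times_{\fun(BM,\D)}\fun(BN,\D).
\end{align*}
In the pullback, a functor on $\Fin^{\le n}$ is sent to the value at $S^1$ of its left Kan extension.
\end{mainthm}

The first equivalence is the unbased counterpart of \cite[Theorem 2]{Arone}. That functors on finite sets give outer functors through higher Hochschild homology is due to \cite{TW,PV}. In characteristic zero, a related Koszul duality for modules over finite sets was established by Powell \cite{Powell}.

Let $\Fout$ be the abelian category of all functors from $\Out$ to rational vector spaces, and let $\ab(G)=G_{\mathrm{ab}}\otimes\Q$. Write $\underline n=\{1,\dots,n\}$ and let $\sur$ denote sets of surjections. Put
\[
K(m,n)=\ker\Big(\Q[\sur(\underline n,\underline m)]\longrightarrow\bigoplus_{j=1}^n\Q[\sur(\underline n\setminus j,\underline m)]\Big).
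\]
The $j$-th component restricts a surjection, and sends it to zero if the restriction is not onto.

\begin{mainthm}\label{ext}
Let $n>m\ge1$. Then
\[
\ext^i_{\Fout}(\ab^{\otimes m},\ab^{\otimes n})\cong
\begin{cases}
K(m,n)& i=n-m,\\
H^{\,i-2(n-m)-1}(\Q^\times;\Q)& i\ge 2(n-m)+2,\\
0&\text{otherwise,}
\end{cases}
\]
and $\dim K(m,n)=\sum_{u=1}^m(-1)^{m-u}\binom mu(u-1)^n$. For $1\le n\le m$ the only nonzero group is $\ext^0=\Q[\Sigma_m]$, when $n=m$.
\end{mainthm}

Here $\Q^\times$ is the discrete multiplicative group, so the groups in the second line have uncountable dimension.

Djament, Pirashvili and Vespa \cite{DPV} proved that Ext between polynomial functors on $\fr$ is the same whether it is computed among functors of bounded degree or among all functors. Hainaut \cite[Section 4]{Hainaut} records the corresponding statement for outer functors as open. Theorem~\ref{ext} shows that it is false: in general the comparison map is neither injective nor surjective (Corollary~\ref{cor:comparison}).

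\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:kan} proves what we need about realizations, and Section~\ref{sec:cell} analyzes the bar construction of a cell. Sections~\ref{sec:extend} and~\ref{sec:restrict} contain the two halves of Theorem~\ref{main}, which are assembled in Section~\ref{sec:main}. Theorems~\ref{outer} and~\ref{ext} are proved in Sections~\ref{sec:outer} and~\ref{sec:ext}.

\part{Theory}

\section{Preliminaries and conventions}\label{sec:prelim}

From now on, categories, limits and colimits are meant in the $\infty$-categorical sense. Connected spaces are nonempty, and $\CC_A^1\subset\CC_A$ is the full subcategory of connected complexes.

\subsection{Exact categories}
Enlarge the universe so that the exact category $\D$ is small. The covers generate a topology on $\D$. Let $\X$ be its topos of sheaves. The Yoneda embedding $\D\to\X$ is fully faithful, and it preserves and reflects finite limits and covers \cite[Section 2.1]{Stefanich}. A groupoid object of $\D$ is the \v Cech nerve of a cover in $\D$, so its realization in $\X$ lies in $\D$.

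We therefore regard $\D$ as a full subcategory of a topos $\X$, closed under finite limits and realizations of groupoid objects. All the conditions of Definition~\ref{def:main} can be checked in $\X$. We cannot assume that $\X$ is hypercomplete.

We use connectivity as in \cite[Section 6.5.1]{HTT}. The $0$-connective maps are the covers, and an object $Y$ is $c$-connective if $Y\to*$ is. The $c$-connective maps are closed under composition and base change. If $Y$ and $Y\to Y'$ are $c$-connective, so is $Y'$. For pointed $Y$ and $c\ge0$, the following are equivalent:
\begin{itemize}
\item $Y$ is $(c+1)$-connective;
\item the map $*\to Y$ is $c$-connective;
\item $Y$ is $1$-connective and $\Omega Y$ is $c$-connective.
\end{itemize}

We also use \cite[Lemma 6.5.3.9]{HTT}, which says that coskeletal hypercovers are effective. Explicitly, suppose that the matching maps of an augmented simplicial object $Y_\bullet\to Y_{-1}$ are covers in all degrees $m\ge0$ and equivalences for large $m$. Then $|Y_\bullet|\simeq Y_{-1}$.

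\subsection{Cubical diagrams}
For a $k$-cube $Q$ put $LQ=\lim_{U\ne\emptyset}Q(U)$. The \emph{terminal faces} of $Q$ are the cubes $Q_U\colon V\mapsto Q(U\cup V)$, with $V\subset\underline k\setminus U$. A map of $k$-cubes $Q\to Q'$ is a $(k+1)$-cube, with gap map
\[
Q(\emptyset)\to LQ\times_{LQ'}Q'(\emptyset).
\]
This formula gives two rules.
\begin{enumerate}
\item[(C1)] The gap map of $Q$ is the gap map of $Q\to Q'$ followed by a base change of the gap map of $Q'$.
\item[(C2)] Given $Q\to Q'\to Q''$, the gap map of $Q\to Q''$ is the gap map of $Q\to Q'$ followed by a base change of the gap map of $Q'\to Q''$.
\end{enumerate}

\section{Kan fibrations in a topos}\label{sec:kan}

The results of this section are versions of familiar facts; compare \cite{Rezk} and \cite[Section A.5]{SAG}. We give proofs because we need them without hypercompleteness. A bound on dimension takes its place.

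For a simplicial object $Y$ of $\X$ and a finite simplicial set $K$, let $Y(K)$ be the limit of $Y$ over the simplices of $K$. A map $Y\to Z$ is an \emph{$r$-fibration} if the horn maps
\[
Y_m\to Y(\Lambda^m_i)\times_{Z(\Lambda^m_i)}Z_m\qquad(m\ge1,\ 0\le i\le m)
\]
are covers, and are equivalences for $m>r$. A \emph{fibration} is an $r$-fibration for some $r$. A \emph{trivial fibration} is defined in the same way, using $\partial\Delta^m$ for $m\ge0$. These classes are stable under base change. We call $Y$ an \emph{$r$-groupoid} if $Y\to*$ is an $r$-fibration. This is the hypergroupoid condition of Duskin and Glenn \cite{Glenn}.

\begin{lem}\label{lem:trivial}
A trivial fibration $Y\to Z$ induces an equivalence $|Y|\to|Z|$.
\end{lem}
\begin{proof}
Put $W_{p,q}=Y(\Delta^p\times\Delta^q)\times_{Z(\Delta^p\times\Delta^q)}Z_p$. The inclusion $\Delta^p\times\partial\Delta^q\subset\Delta^p\times\Delta^q$ attaches finitely many simplices, all of dimension at least $q$. Hence $W_{p,\bullet}\to Z_p$ is a coskeletal hypercover, and the diagonal $\delta W$ satisfies $|\delta W|\simeq|Z|$. The first projection and the diagonal of $\Delta^p\times\Delta^p$ give maps $Y\to\delta W\to Y$ over $Z$ whose composite is the identity. So $|Y|\to|Z|$ is a retract of an equivalence.
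\end{proof}

\begin{lem}\label{lem:pullback}
If $Y\to Z$ is a fibration and $Z'\to Z$ is any map, then $|Y\times_ZZ'|\simeq|Y|\times_{|Z|}|Z'|$.
\end{lem}
\begin{proof}
First suppose that $Z=\Delta^q\times T$ with $T\in\X$. We claim that the inclusion $\iota\colon Y^v\to Y$ of the fiber over a vertex $v$ of $\Delta^q$ is an equivalence on realizations. Passing to $\X_{/T}$, we may assume $T=*$.

Let $v=0$. The homotopy from the constant map at $0$ to the identity of $\Delta^q$ gives a map $Z\to Z^{\Delta^1}$. Put $P=Y^{\Delta^1}\times_{Z^{\Delta^1}}Z$, with evaluation maps $e_0\colon P\to Y^v$ and $e_1\colon P\to Y$. The inclusion
\[
\partial\Delta^m\times\Delta^1\cup\Delta^m\times\{1\}\subset\Delta^m\times\Delta^1
\]
is obtained by filling $m+1$ horns of dimension $m+1$. Therefore $e_1$ is a trivial fibration. Since $\iota e_0$ is simplicially homotopic to $e_1$, the composite $|\iota||e_0|$ is an equivalence. Constant paths give a section of $e_0$. So $|e_0|$ has an inverse on each side, and $|\iota|$ is an equivalence. The case $v=q$ is symmetric. For general $v$, apply these two cases to $\Delta^{\{0,\dots,v\}}$ and use two-out-of-three. This proves the claim.

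The coend formula writes an arbitrary $Z$ as a colimit of objects $\Delta^{q_a}\times T_a$, with product transition maps, and one of these objects is $\Delta^0\times Z_0$. Let $Y^a$ be the pullbacks of $Y$. By the claim and universality of colimits, the maps $|Y^a|\to T_a$ form a cartesian natural transformation. Descent \cite[Theorem 6.1.3.9]{HTT} gives $|Y^a|\simeq|Y|\times_{|Z|}T_a$. This proves the lemma when $Z'$ is the constant object $Z_0$. By universality it holds for every constant $Z'$.

For general $Z'$, apply the constant case to both $Y\to Z$ and $Y\times_ZZ'\to Z'$. It shows that the comparison map becomes an equivalence after base change along the cover $Z'_0\to|Z'|$. Hence it is an equivalence.
\end{proof}

\begin{cor}\label{cor:cubes}
Let $Q$ be a $k$-cube of simplicial objects. Suppose that the gap map of $Q_U$ is a fibration for every nonempty proper $U\subset\underline k$. Then $|LQ|\simeq L|Q|$. In particular, if the gap map of every $Q_m$ is a cover, or an equivalence, then so is that of $|Q|$.
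\end{cor}
\begin{proof}
Build $LQ$ from $Q(\underline k)$ by adjoining the nonempty subsets $U$ in order of decreasing size. Each step is a pullback of $Q(U)\to LQ_U$. Apply Lemma~\ref{lem:pullback} and induction on $k$. The last assertion holds because colimits preserve covers.
\end{proof}

The \emph{d\'ecalage} is given by $(\Dec Y)_m=Y(\Delta^0\star\Delta^m)=Y_{m+1}$. The map $d_0\colon\Dec Y\to Y$ realizes to $Y_0\to|Y|$. Its horn map for $\Lambda^m_i$ is $Y_{m+1}\to Y(\Lambda^{m+1}_{i+1})$.

\begin{lem}\label{lem:inD}
If $Y$ is an $r$-groupoid with terms in $\D$, then $|Y|\in\D$.
\end{lem}
\begin{proof}
The $0$-groupoids are the constant objects. For $r\ge1$, the map $\Dec Y\to Y$ is an $(r-1)$-fibration, so $\Dec Y\times_YY_0$ is an $(r-1)$-groupoid in $\D$. Its realization lies in $\D$ by induction, and is $Y_0\times_{|Y|}Y_0$ by Lemma~\ref{lem:pullback}. Thus the \v Cech nerve of the cover $Y_0\to|Y|$ lies in $\D$, and so does $|Y|$.
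\end{proof}

\section{Resolving a cell}\label{sec:cell}

Let $\dd=(d_1,\dots,d_k)$ be a sequence of positive integers. A \emph{cell cube of type $\dd$} is a strongly cocartesian $k$-cube in $\CC_A^1$ whose $i$-th initial edge attaches one cell along a map from $S^{d_i}$. An example is the \emph{collapse cube}
\[
\Pi(X;\dd)\colon\ U\longmapsto X\vee\bigvee_{i\notin U}S^{d_i}.
\]
Since $X$ is connected, the choice of wedge point does not matter up to equivalence. We write $d^m$ for the sequence $(d,\dots,d)$ of length $m$.

By cell trading \cite[(7.3)]{Cohen}, every $\pi_1$-surjective map in $\CC_A^1$ is equivalent to a finite composite of attachments of cells of dimension at least $2$. This applies in particular to $X\to*$.

Let $X\in\CC_A^1$ and $\alpha\colon S^d\to X$ with $d\ge1$, and base $X$ at $\alpha(*)$. For $m\ge-1$ let $\Delta^1_m$ be the set of monotone maps $[m]\to[1]$, based at the constant map $0$. The constant map $1$ gives $S^d\to S^d\wedge\Delta^1_m$. Define an augmented simplicial object under $X$ by
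\[
X_m=X\sqcup_{S^d}(S^d\wedge\Delta^1_m).
\]
We call it the \emph{resolution} associated with $\alpha$. We have $X_m\simeq X\vee\bigvee_mS^d$ for $m\ge0$, and $|X_\bullet|\simeq X_{-1}\simeq X\cup_\alpha e^{d+1}$. Resolutions are preserved by cobase change along $X\to X'$.

\begin{lem}\label{lem:resolution}
Let $m\ge0$.
\begin{enumerate}
\item The $(m+1)$-cube of face maps $V\mapsto X_{[m]\setminus V}$, for $V\subset[m]$, is a cell cube.
\item For each $i\in[m]$, its restriction to $V\subset[m]\setminus i$ is equivalent under $X$ to $\Pi(X;d^m)$.
\end{enumerate}
\end{lem}
\begin{proof}
List $\Delta^1_m$ as $x_0,\dots,x_{m+1}$, where $x_j$ takes the value $1$ exactly on $\{j,\dots,m\}$. The set of monotone maps $[m]\setminus V\to[1]$ is the set of components of the graph with these vertices and with edges $[x_j,x_{j+1}]$ for $j\in V$. The components are contractible, so these sets form a strongly cocartesian cube of spaces. Smashing with $S^d$ and cobase change preserve pushouts.

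Regard the $x_j$ as elements of $\pi_d(X_m)$. Then $x_0=\alpha$, $x_{m+1}=1$, and $x_1,\dots,x_m$ are the wedge summands. The $j$-th initial edge attaches a cell along $y_j=x_jx_{j+1}^{-1}$. This proves (1).

For (2) it suffices to show that the inclusion of $X$ and the $y_j$ with $j\ne i$ define an equivalence $X\vee\bigvee_{j\ne i}S^d\to X_m$. This map induces a bijection on based homotopy classes of maps into any space. Indeed, $x_1,\dots,x_i$ can be solved for uniquely from $x_0,y_0,\dots,y_{i-1}$, and $x_{i+1},\dots,x_m$ from $y_{i+1},\dots,y_m$.
\end{proof}

The horn $\Lambda^m_i$ is the union of the faces indexed by $j\ne i$, and all their intersections are simplices. So $Y_m\to Y(\Lambda^m_i)$ is the gap map of the cube $V\mapsto Y_{[m]\setminus V}$ with $V\subset[m]\setminus i$. Interchanging limits gives a third rule.
\begin{enumerate}
\item[(C3)] If $Q$ is a cube of simplicial objects, the horn map of $Q(\emptyset)\to LQ$ for $\Lambda^m_i$ is the gap map of $(U,V)\mapsto Q(U)_{[m]\setminus V}$, with $V\subset[m]\setminus i$.
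\end{enumerate}

\begin{rem}\label{rem:induction}
Suppose that a class of objects of $\CC^1_A$ contains the graphs, and contains $X_{-1}$ whenever it contains all the terms $X_m$, $m\ge0$, of a resolution. Then it contains every object. To see this, induct on the dimension relative to $A$ and then on the number of top cells, and resolve a top cell.
\end{rem}

\section{From polynomial functors to excisive functors}\label{sec:extend}

Fix $F\in\poly_n(\Gr_A,\D)$, and let $\bar F\colon\CC_A^1\to\X$ be its left Kan extension.

\begin{lem}\label{lem:lan}
For every resolution, $|\bar F(X_\bullet)|\simeq\bar F(X_{-1})$.
\end{lem}
\begin{proof}
The functor $\bar F$ is the restricted Yoneda embedding into presheaves on $\Gr_A$, followed by a functor that preserves colimits. So it suffices to treat $\map_{A/}(\Gamma,-)$ for a graph $\Gamma$. If $V$ and $E$ are its sets of vertices and edges relative to $A$, then
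\[
\map_{A/}(\Gamma,X)\simeq X^V\times_{(X\times X)^E}X^E.
\]
Realization of simplicial spaces preserves finite products. It also preserves pullbacks over a levelwise connected base \cite[Lemma 5.5.6.17]{HA}.
\end{proof}

Call a cube $\chi$ in $\CC^1_A$ of dimension $k\ge1$ \emph{good} if the gap map of $\bar F\chi$ is a cover, and is an equivalence in case $k>n$.

\begin{prop}\label{prop:good}
Every cell cube is good.
\end{prop}
\begin{proof}
We start with two observations about a resolution $X_\bullet$ associated with a map $S^d\to X$.

(a) \emph{If $\Pi(X;d^l,\ee)$ is good for all $l\ge0$, then $\Pi(X_m;\ee)$ is good for all $m\ge0$.} By (C1), the cube $\Pi(Y\vee S^d;\mathbf c)$ is good whenever $\Pi(Y;\mathbf c)$ and $\Pi(Y;d,\mathbf c)$ are. Induction on $m$ shows that all the cubes $\Pi(X_m;d^l,\ee)$ are good.

(b) \emph{If $\Pi(X;d^m,\ee')$ is good for all $m\ge1$ and all subsequences $\ee'$ of $\ee$, then $Q=\bar F\Pi(X_\bullet;\ee)$ satisfies $|LQ|\simeq L|Q|$.} The terminal faces of $Q$ are the cubes $\bar F\Pi(X_\bullet;\ee')$. By (C3) and Lemma~\ref{lem:resolution}(2), the horn maps of their gap maps are the gap maps of the cubes $\bar F\Pi(X;d^m,\ee')$. So Corollary~\ref{cor:cubes} applies.

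\smallskip
\emph{Step 1: $\Pi(X;\dd)$ is good when $X$ is a graph.} Induct on the largest entry of $\dd$ and then on the number of times it occurs. If all entries are $1$, this is the hypothesis on $F$. Otherwise write $\dd=(d+1,\ee)$ with $d+1$ largest.

Let $X_\bullet$ be the resolution of a constant map $S^d\to X$. It has a collapse map to the constant object $X$, which realizes to $X\vee S^{d+1}\to X$. Consider
\[
Q=\bar F\Pi(X_\bullet;\ee)\longrightarrow Q'=\bar F\Pi(X;\ee).
\]
By Lemma~\ref{lem:lan} this realizes to $\bar F\Pi(X;\dd)$. By (b) and induction, $|LQ|\simeq L|Q|$. Since $Q'$ is constant, realization commutes with $-\times_{LQ'}Q'(\emptyset)$. So the gap map we want is the realization of the gap maps of $Q_m\to Q'$.

Collapsing one sphere at a time writes $Q_m\to Q'$ as a composite of the cubes $\bar F\Pi(X_j;d,\ee)$ for $0\le j<m$. Each $\Pi(X_j;d,\ee)$ is good by (a) and induction, and has the same dimension as $\Pi(X;\dd)$. Now apply (C2).

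\smallskip
\emph{Step 2: every collapse cube is good.} Each connected complex is obtained from a graph by attaching cells of dimension at least $2$. Suppose that all the cubes $\Pi(X;\dd)$ are good, and let $X_\bullet$ be a resolution. By (b) and Lemma~\ref{lem:lan}, the gap map for $\Pi(X_{-1};\dd)$ is the realization of those for $\Pi(X_m;\dd)$. The latter cubes are good by (a).

\smallskip
\emph{Step 3: every cell cube is good.} For a cell cube $\chi$ of dimension $r$, let $\Pi(\chi;\dd)$ be the cube $(U,V)\mapsto\chi(U)\vee\bigvee_{i\notin V}S^{d_i}$. We prove by induction on $r$ that all such cubes of positive dimension are good. Step 2 is the case $r=0$.

Write $\chi$ as $\chi'\to\chi'\cup_\alpha e^{d+1}$, where $\alpha$ maps to the initial vertex $X$. Put $\chi'_\bullet=\chi'\sqcup_XX_\bullet$, and let $Q$ be the cube of simplicial objects
\[
d_0\colon\Dec\bar F\Pi(\chi'_\bullet;\dd)\longrightarrow\bar F\Pi(\chi'_\bullet;\dd).
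\]
Its realization is $\bar F\Pi(\chi;\dd)$. By Lemma~\ref{lem:resolution}(2), the map $d_0\colon X_{m+1}\to X_m$ is equivalent under $X$ to the collapse of one sphere. So $Q_m\simeq\bar F\Pi(\chi'_m;d,\dd)$, and $\Pi(\chi'_m;d,\dd)$ is good by induction.

It remains to check the hypothesis of Corollary~\ref{cor:cubes}. Consider a terminal face of $Q$. By (C3) and Lemma~\ref{lem:resolution}(2), the $m$-dimensional horn maps of its gap map are gap maps of cubes
\[
\bar F\Pi(\chi'';d^{m+1},\dd')\quad\text{or}\quad\bar F\Pi(\chi'';d^m,\dd'),
\]
according as the face does or does not contain the direction $d_0$. Here $\chi''$ is a terminal face of $\chi'$ and $\dd'$ is a subsequence of $\dd$. By induction these gap maps are covers, and they are equivalences for $m>n$.
\end{proof}

\begin{cor}\label{cor:extend}
The functor $\bar F$ takes values in $\D$, and it is connective and $n$-excisive on $\CC^1_A$.
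\end{cor}
\begin{proof}
By Lemma~\ref{lem:resolution}(2) and the proposition, $\bar F(X_\bullet)$ is an $n$-groupoid for every resolution. Lemmas~\ref{lem:inD} and~\ref{lem:lan} and Remark~\ref{rem:induction} show that the values of $\bar F$ lie in $\D$.

A strongly cocartesian cube with $\pi_1$-surjective initial edges can be subdivided into cell cubes. By (C2) it is good. In dimension one this says that $\bar F$ is connective.

For an arbitrary strongly cocartesian $(n+1)$-cube, induct on the number of initial edges that are not $\pi_1$-surjective. Let $X\to X'$ be such an edge, and write the cube as the cobase change $\chi\to\chi'$ along it. Let $\chi''$ be the further cobase change along $X'\to*$. Cobase change preserves $\pi_1$-surjectivity, so both $\chi\to\chi''$ and $\chi'\to\chi''$ have fewer such edges. Their images under $\bar F$ are cartesian. By (C2), so is the image of $\chi\to\chi'$.
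\end{proof}

\section{From excisive functors to polynomial functors}\label{sec:restrict}

Connectivity is a condition on one-dimensional cubes. For an excisive functor it propagates to cubes of all dimensions. Put $\|\dd\|=\sum_i(d_i-1)$.

\begin{prop}\label{prop:estimate}
Let $F\colon\CC_A^1\to\X$ be connective and $n$-excisive. If $\chi$ is a cell cube of type $\dd$ and dimension $k\ge1$, then the gap map of $F\chi$ is $\|\dd\|$-connective.
\end{prop}
\begin{proof}
For $k>n$ the gap map is an equivalence. We argue by downward induction, so fix $k\ge1$ and assume the statement in dimension $k+1$.

Replacing $\X$ by $\X_{/F(*)}$ changes neither the gap maps nor their connectivity. So we may assume $F(*)=*$. Regard pointed connected complexes as objects under $A$ by the constant map. Then $F$ takes them to pointed objects. For $\dd$ of length $k$, let $c(\dd)$ be the total fiber of $F\Pi(*;\dd)$. This is the cross-effect $\ce_kF(S^{d_1},\dots,S^{d_k})$.

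\smallskip
\emph{Step 1: if some $d_i\ge2$, then $c(\dd)$ is $1$-connective.} If a pointed map has a pointed section that is a cover, then its fiber is $1$-connective, because the basepoint of the fiber is a base change of the section. Since $F$ is connective, this applies to every map $F(Y\vee S^{d_i})\to F(Y)$. Taking fibers in direction $i$ therefore gives a cube of $1$-connective objects. The maps in the remaining directions have natural sections, and a pointed map between $1$-connective objects is a cover. So the same argument applies in each remaining direction.

\smallskip
\emph{Step 2: $c(\dd)$ is $\|\dd\|$-connective.} Induct on $\|\dd\|$. Every pointed object is $0$-connective, so let $\dd=(d+1,\ee)$ with $d\ge1$. Consider the cell cube with initial vertex $S^d\vee\bigvee_iS^{e_i}$ in which $S^d$ is coned off twice and each $S^{e_i}$ once. It has dimension $k+1$ and type $(d,d,\ee)$. Hence its gap map is $(\|\dd\|-1)$-connective.

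Let $G(Y)$ be the total fiber of $F\Pi(Y;\ee)$. Taking total fibers in the $\ee$ directions exhibits
\[
G(S^d)\longrightarrow G(*)\times_{G(S^{d+1})}G(*)
\]
as a base change of that gap map. Now take fibers over the basepoint of the first factor $G(*)$. We obtain a $(\|\dd\|-1)$-connective map
\[
c(d,\ee)\longrightarrow\fib\big(G(*)\to G(S^{d+1})\big)\simeq\Omega c(\dd).
\]
The equivalence holds because $G(*)\to G(S^{d+1})$ is a section of a map with fiber $c(\dd)$. The source is $(\|\dd\|-1)$-connective by induction, so $\Omega c(\dd)$ is too. With Step 1, this shows that $c(\dd)$ is $\|\dd\|$-connective.

\smallskip
\emph{Step 3: cubes with initial vertex $*$.} Such a cell cube is the cube of inclusions $U\mapsto\bigvee_{i\in U}S^{d_i+1}$. Put $H^0(Y_1,\dots,Y_k)=F(Y_1\vee\dots\vee Y_k)$. Let $H^j$ be the fiber of the map from $H^{j-1}$ to the same functor with $Y_j$ replaced by $*$.

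Evaluate these functors on the cube with $Y_i=S^{d_i+1}$ for $i\in U$ and $Y_i=*$ otherwise. The target of the map defining $H^j$ gives a cube that is constant in direction $j$. Its punctured limit is therefore its initial vertex, which is $*$. It follows that $LH^j\simeq LH^{j-1}$. The cube $H^k$ is trivial except at its terminal vertex, so
\[
LF\chi\simeq LH^k\simeq\Omega^{k-1}c(d_1+1,\dots,d_k+1).
\]
By Step 2 this object is $(\|\dd\|+1)$-connective. The gap map is its basepoint, which is $\|\dd\|$-connective.

\smallskip
\emph{Step 4: the general case.} Let $X$ be the initial vertex of $\chi$, and factor $X\to*$ into attachments of cells of dimension at least $2$. Cobase change gives cell cubes $\chi=\chi_0\to\dots\to\chi_s$, the last of which is covered by Step 3. Each $\chi_j\to\chi_{j+1}$ is a cell cube of dimension $k+1$ whose type contains $\dd$. So its gap map is $\|\dd\|$-connective. Apply (C1) repeatedly.
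\end{proof}

\begin{cor}\label{cor:restrict}
Such a functor $F$ is polynomial of degree $\le n$ on graphs, and $|F(X_\bullet)|\simeq F(X_{-1})$ for every resolution.
\end{cor}
\begin{proof}
Collapse cubes are cell cubes, which gives the first assertion. The matching maps of $F(X_\bullet)\to F(X_{-1})$ are the gap maps for the cubes of Lemma~\ref{lem:resolution}(1). They are covers, and they are equivalences for $m\ge n$. So we have a coskeletal hypercover.
\end{proof}

\section{The main theorem}\label{sec:main}

The next lemma is the argument of \cite[Section 7]{Arone}. We apply it twice in order to allow for the empty complex.

\begin{lem}\label{lem:connected}
Restriction $\exc_n(\CC_A,\D)\to\exc_n(\CC^1_A,\D)$ is an equivalence.
\end{lem}
\begin{proof}
Let $\CC'\subset\CC$ be either the inclusion of connected complexes in nonempty ones, or that of nonempty complexes in all complexes. These subcategories are closed under pushouts. The join $X*U$ lies in $\CC'$ whenever $X\in\CC$ and $U$ is a nonempty finite set. For $n$-excisive $F\colon\CC'\to\D$, define
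\[
TF(X)=\lim_{\emptyset\ne U\subset\underline{n+1}}F(X*U),\qquad X\in\CC.
\]
Since $-*U$ preserves pushouts, $TF$ is $n$-excisive. The cube $U\mapsto X*U$ is strongly cocartesian. So $F\to(TF)|_{\CC'}$ is an equivalence, and so is $G\to T(G|_{\CC'})$ for every $n$-excisive $G$ on $\CC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Connectivity involves only connected complexes. By Lemma~\ref{lem:connected} we may therefore replace $\CC_A$ by $\CC^1_A$. By Corollaries~\ref{cor:extend} and~\ref{cor:restrict}, left Kan extension and restriction give an adjunction between $\poly_n(\Gr_A,\D)$ and $\exc_n^{\mathrm{cn}}(\CC_A^1,\D)$.

The unit is an equivalence because $\Gr_A$ is a full subcategory. The counit is an equivalence on graphs. Its source and target preserve the realizations of resolutions, by Lemma~\ref{lem:lan} and Corollary~\ref{cor:restrict}. By Remark~\ref{rem:induction} it is an equivalence everywhere.
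\end{proof}

\subsection*{When every map is a cover}
A stable category is exact, since every prestable category with finite limits is \cite{Stefanich}. Its monomorphisms are equivalences, so every map is a cover. Both properties pass to algebras over an operad in spectra or chain complexes, because the forgetful functor creates limits and realizations. For these targets Theorem~\ref{main} reads
\[
\exc_n(\CC_A,\D)\simeq\poly_n(\Gr_A,\D).
\]

Suppose that $\D$ is stable and $A=*$. The total fiber of $F\Pi(X;1^k)$ is
\[
\ce_kF(\Z,\dots,\Z)\oplus\ce_{k+1}F(\pi_1X,\Z,\dots,\Z).
\]
Every value of $\ce_{n+1}F$ is a finite sum of objects $\ce_kF(\Z,\dots,\Z)$ with $k>n$. So our definition of degree agrees with the usual one, $\ce_{n+1}F=0$.

If $\D$ is also cocomplete, then $n$-excisive functors on finite complexes are the same as finitary $n$-excisive functors on all spaces. This is because each strongly cocartesian cube is a filtered colimit of such cubes of finite complexes, and filtered colimits in $\D$ are exact. Thus \eqref{eq:arone} is a special case of Theorem~\ref{main}.

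\subsection*{When the target is spaces or groups}
\begin{prop}
A reduced $n$-excisive functor $F\colon\CC_*\to\mathbf S_*$ is connective if and only if $\pi_j\partial_kF=0$ for all $k\ge1$ and $j<-k$.
\end{prop}
\begin{proof}
We use two results of Goodwillie \cite{Goodwillie}. First, $\pi_j\partial_kF=\colim_d\pi_{j+kd}\ce_kF(S^d,\dots,S^d)$. Second, there are fiber sequences
\[
P_kF\to P_{k-1}F\to R_k,\qquad R_k(X)=\Omega^\infty\Sigma(\partial_kF\wedge X^{\wedge k})_{h\Sigma_k}.
\]
If $F$ is connective, Step 2 of Proposition~\ref{prop:estimate} shows that $\ce_kF(S^d,\dots,S^d)$ is $(kd-k)$-connective. This gives the vanishing.

Conversely, assume the vanishing and let $f$ be a $\pi_1$-surjection of connected complexes. The cofiber of $\Sigma^\infty f^{\wedge k}$ is $(k+1)$-connective, so $R_k(f)$ is a map of connected spaces with connected fiber. If $P_{k-1}F(f)$ is onto on $\pi_0$, the fiber sequence then shows that $P_kF(f)$ is too. By induction, $F(f)=P_nF(f)$ is a cover.
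\end{proof}

\begin{exmp}
Let $F$ be a functor from $\fr$ to discrete groups with $\ce_{n+1}F=1$, where the cross-effect is the intersection of the kernels of the collapse maps. The gap map of a cube of groups with compatible sections is onto \cite{MO}. For $k>n$, the kernel of the gap map of $F\Pi(X;1^k)$ lies in $\ce_{n+1}F(\pi_1X*\Z^{*(k-n)},\Z,\dots,\Z)$, so it is trivial. Thus $F$ is polynomial in our sense. It therefore has an essentially unique connective $n$-excisive extension from $\CC_*$ to simplicial groups.
\end{exmp}

\part{Calculations}\label{part:calc}

\section{From graphs to outer functors}\label{sec:outer}

In this section $\D$ is presentable and stable. Let $q\colon\Gr\to\Out$ and $p\colon BM\to BN$ be the projections. For reduced functors, the whole difference between $\Gr$ and $\Out$ is seen on the circle.

\begin{prop}\label{prop:outer}
Restriction along $q$ and evaluation at $S^1$ give an equivalence
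\[
\Phi\colon\fun^{\red}(\Out,\D)\longrightarrow\fun^{\red}(\Gr,\D)\times_{\fun(BM,\D)}\fun(BN,\D).
\]
\end{prop}
\begin{proof}
Let $\E$ be $\Gr$ or $\Out$, and let $M_\E$ be $M$ or $N$ accordingly. The component of a map $X\to Y$ in $\Gr(X,Y)$ is the classifying space of the centralizer of the image of $\pi_1X$. In a free group, a noncyclic subgroup has trivial centralizer. A nontrivial cyclic subgroup lies in a unique maximal cyclic subgroup, which is its centralizer and is self-normalizing.

Let $\E^+(X,Y)$ consist of the components that are nontrivial on $\pi_1$. The facts above give decompositions
\begin{align}
\E(X,Y)&\simeq\E(*,Y)\sqcup\E^+(X,Y),\label{eq:d1}\\
\E^+(X,Y)&\simeq J(X,Y)\sqcup\coprod_\phi\E^+(S^1,Y),\label{eq:d2}\\
\E^+(S^1,Y)&\simeq\coprod_cM_\E.\label{eq:d3}
\end{align}
Here $\phi$ runs over representatives of the surjections $\pi_1X\to\Z$ up to sign. The loops $c$ consist of one generator for each conjugacy class of maximal infinite cyclic subgroups of $\pi_1Y$. The maps are precomposition with $X\to*$, precomposition with $\phi$, and postcomposition with $c$. The set $J(X,Y)$ consists of the conjugacy classes of homomorphisms with noncyclic image. It is the same for both choices of $\E$.

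For $v\in\D$, let $P_{X,v}$ be the cofiber of $\E(*,-)\otimes v\to\E(X,-)\otimes v$. It is reduced, and on reduced functors it corepresents $F\mapsto\map(v,F(X))$. Let $R_{X,v}$ be the cofiber of $\bigoplus_\phi P_{S^1,v}\to P_{X,v}$. By \eqref{eq:d1} and \eqref{eq:d2},
\[
P_{X,v}(Y)\simeq\E^+(X,Y)\otimes v,\qquad R_{X,v}(Y)\simeq J(X,Y)\otimes v.
\]
In particular $R_{X,v}(S^1)=0$.

Evaluation at $S^1$ has a left adjoint $e_!\colon\fun(BM_\E,\D)\to\fun^{\red}(\E,\D)$. It sends the free object $M_\E\otimes v$ to $P_{S^1,v}$. The unit and the loops $c$ give a map
\[
\bigoplus_cV\longrightarrow(e_!V)(Y).
\]
By \eqref{eq:d3} this is an equivalence for free $V$. Both sides preserve colimits, so it is an equivalence for all $V$. Taking $Y=S^1$ shows that the unit is an equivalence.

Use primes for the constructions on $\Out$. The formulas for the values show that the canonical maps $R_{X,v}\to q^*R'_{X,v}$ and $e_!p^*V\to q^*e'_!V$ are equivalences. Thus $\Phi R'_{X,v}=(R_{X,v},0)$ and $\Phi e'_!V=(e_!p^*V,V)$. For an object $(F,W)$ of the pullback we get
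\begin{align*}
\map(\Phi e'_!V,(F,W))&\simeq\map(V,W),\\
\map(\Phi R'_{X,v},(F,W))&\simeq\map\Big(v,\fib\big(F(X)\to\textstyle\prod_\phi F(S^1)\big)\Big).
\end{align*}
The same formulas describe maps out of $e'_!V$ and $R'_{X,v}$ in $\fun^{\red}(\Out,\D)$. These objects generate that category, since the $P'_{X,v}$ do. As $\Phi$ preserves colimits, it is fully faithful. The formulas also show that an object receiving only zero maps from the image of $\Phi$ is zero. So the right adjoint of $\Phi$ is conservative, and $\Phi$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{outer}]
By Theorem~\ref{main} with $A=\emptyset$, the category $\poly_n(\Gr,\D)$ is equivalent to that of finitary $n$-excisive functors from unbased spaces to $\D$. By \cite[Corollary 6.1.5.7]{HA}, restriction identifies the latter with $\fun(\Fin^{\le n},\D)$, and the inverse is left Kan extension. This gives the first equivalence, which preserves the value at the point. Every collapse cube of graphs lifts to $\fr$, so an outer functor $F$ has degree $\le n$ exactly when $q^*F$ does. The second equivalence now follows from Proposition~\ref{prop:outer}.
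\end{proof}

\section{$\ext^*(\ab^{\otimes m},\ab^{\otimes n})$ for outer functors}\label{sec:ext}

Take $\D=\ch$, the category of rational chain complexes. For a small category $\mathbf I$, write $\ext^i_{\mathbf I}$ for $\pi_{-i}$ of the mapping spectrum in $\fun(\mathbf I,\ch)$. For functors from an ordinary category to vector spaces this is the usual Ext \cite[Section 2]{Arone}, so $\ext_\Out=\ext_{\Fout}$. Fix $m,n\ge1$ and put $w=n-m$. We calculate the three other corners of the pullback in Proposition~\ref{prop:outer}.

\begin{prop}\label{prop:graphs}
The graded group $\ext^*_\Gr(\ab^{\otimes m},\ab^{\otimes n})$ vanishes if $w<0$, and is $\Q[\Sigma_m]$ in degree $0$ if $w=0$. If $w>0$, it consists of $K(m,n)$ in degree $w$ and $\Q$ in degree $2w$, and $\dim K(m,n)$ is as in Theorem~\ref{ext}.
\end{prop}
\begin{proof}
Let $C(X)$ denote rational chains and put $\tilde C(X)=\fib(C(X)\to\Q)$. The functor $\tilde C^{\otimes n}$ is the total fiber of the cube of projections $V\mapsto C(X^V)$, for $V\subset\underline n$. It is $n$-excisive, and $\Sigma^{-n}\tilde C^{\otimes n}$ restricts to $\ab^{\otimes n}$ on graphs.

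By Theorem~\ref{main} we may compute mapping spectra on all finite complexes. There $X\mapsto C(X^U)$ corepresents evaluation at the finite set $U$. This is the unbased form of the Yoneda argument of \cite{Arone}. It gives
\[
\ext^i_\Gr(\ab^{\otimes m},\ab^{\otimes n})\cong\pi_{w-i}T,
\]
where $T$ is the total cofiber of the cube $U\mapsto\tilde C(U)^{\otimes n}$, for $U\subset\underline m$. We compute $T$ in two ways.

First, the total cofiber of $U\mapsto\Q[U^V]$ is $\Q[\sur(V,\underline m)]$. So $T$ is a complex with $\Q[\sur(V,\underline m)]$ in homological degree $|V|-n$, and with signed restriction maps as differentials. This settles the cases $w\le0$. It also shows that $\pi_jT=0$ for $j>0$ and that $\pi_0T=K(m,n)$.

Second, $\tilde C(U)$ is concentrated in degree $0$ for $U\ne\emptyset$, while $\tilde C(\emptyset)=\Sigma^{-1}\Q$. Separating the empty set gives a cofiber sequence $T'\to T\to\Sigma^{-w}\Q$ with $T'$ connective. So for $w>0$ the only nonzero homotopy group of $T$ in negative degrees is $\pi_{-w}T=\Q$.

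Finally, for $w>0$ the Euler characteristic of $T$ is
\[
\dim K(m,n)+(-1)^w=\sum_{u=0}^m(-1)^{m-u}\binom mu(u-1)^n.
\]
The term with $u=0$ is $(-1)^w$.
\end{proof}

Let $\Q(j)$ be the character on which $d\in N$ acts by $d^j$. Then $\ab^{\otimes n}(S^1)=\Q(n)$.

\begin{lem}\label{lem:monoid}
The map $p^*\colon\ext^*_{BN}(\Q(m),\Q(n))\to\ext^*_{BM}(\Q(m),\Q(n))$ is an isomorphism for $w\le0$. For $w>0$ its source is zero and its target is $H^{*-2w}(\Q^\times;\Q)$.
\end{lem}
\begin{proof}
The monoids act invertibly on these characters. So the two sides are the cohomology of the classifying spaces of $N$ and $M$ with local coefficients $\Q(w)$.

The monoid $N$ is the product of $\{\pm1\}$ and the free commutative monoid on the primes. Its classifying space is that of $\Q^\times$. The central element $2$ acts on $H^*(\Q^\times;\Q(j))$ both as the identity and as $2^j$, so this cohomology vanishes for $j\ne0$.

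The monoid $M$ is equivalent to the monoid $S^1\rtimes N$ of maps $z\mapsto\lambda z^d$. Its classifying space is the homotopy colimit of the action of $N$ on $BS^1$ by power maps. Pullback along the $d$-th power map multiplies $H^{2j}(BS^1;\Q)$ by $d^j$, and transporting the coefficients back multiplies by $d^{-w}$. The spectral sequence of the homotopy colimit therefore has
\[
E_2^{s,2j}=H^s(\Q^\times;\Q(j-w)),\qquad j\ge0,
\]
and its odd rows vanish. Only the row $j=w$ can be nonzero. The map $p^*$ is the edge map from the row $j=0$. The lemma follows.
\end{proof}

\begin{lem}\label{lem:euler}
For $w>0$, restriction $\ext^{2w}_\Gr(\ab^{\otimes m},\ab^{\otimes n})\to\ext^{2w}_{BM}(\Q(m),\Q(n))$ is an isomorphism.
\end{lem}
\begin{proof}
Both groups are one-dimensional, so it suffices to show that the map is nonzero. On graphs, the cofiber sequence $\Sigma\ab\to C\to\Q$ defines a class $\epsilon\in\ext^2_\Gr(\Q,\ab)$. Restrict it to the group of rotations of $S^1$. The resulting class in $H^2(BS^1;\Q)$ is nonzero. Otherwise $C(S^1)\to\Q$ would have an equivariant section, and on homotopy orbits so would $C(*)\to C(BS^1)$, which is false. The class $\mathrm{id}_{\ab^{\otimes m}}\otimes\epsilon^{\otimes w}$ restricts to the $w$-th power of this generator, and that power is nonzero.
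\end{proof}

\begin{proof}[Proof of Theorem~\ref{ext}]
Proposition~\ref{prop:outer} gives a pullback square of mapping spectra. If $w\le0$, Lemma~\ref{lem:monoid} shows that $\ext_\Out\cong\ext_\Gr$, and Proposition~\ref{prop:graphs} gives the answer. If $w>0$, we get a long exact sequence
\[
\cdots\to\ext^i_\Out\to\ext^i_\Gr\to H^{i-2w}(\Q^\times;\Q)\to\ext^{i+1}_\Out\to\cdots.
\]
By Lemma~\ref{lem:euler}, the middle map is an isomorphism for $i=2w$. The only other nonzero group $\ext^i_\Gr$ is $K(m,n)$, in degree $w<2w$. It contributes to $\ext^w_\Out$. Each group $H^s(\Q^\times;\Q)$ with $s\ge1$ maps isomorphically to $\ext^{2w+s+1}_\Out$.
\end{proof}

\begin{cor}\label{cor:comparison}
Let $\Fout_d\subset\Fout$ be the abelian subcategory of functors of degree $\le d$. The comparison map
\[
\ext^4_{\Fout_d}(F,G)\longrightarrow\ext^4_{\Fout}(F,G)
\]
is not surjective for $(F,G)=(\ab,\ab^{\otimes2})$ and $d\ge2$. It is not injective for $(F,G)=(\ab^{\otimes4},\ab^{\otimes9})$ and $d\ge9$.
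\end{cor}
\begin{proof}
Hainaut \cite[Theorem 1.1 and Section 4]{Hainaut} proves that $\ext^i_{\Fout_d}(\ab^{\otimes m},\ab^{\otimes n})$ is independent of $d\ge\max(m,n)$, that it vanishes for $i>n-m$, and that it is nonzero for $(i,m,n)=(4,4,9)$. By Theorem~\ref{ext}, the target is $\operatorname{Hom}(\Q^\times,\Q)\ne0$ in the first case and zero in the second.
\end{proof}

\end{document}
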